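\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Rough Damping on $\mathbb T^2$ Beyond Sobolev Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaye and Sethi proved a uniform observability inequality for functions on $\T^2$ with spectra in annuli of unit width, for bounded damping in $H^{1/2}$ satisfying the generalized geometric control condition. We replace $H^{1/2}$ by a logarithmic modulus of continuity in the mean over tubes. This proves the Burq--G\'erard conjecture on $\T^2$ for bounded damping in $BV$, in $B^{1/p}_{p,\infty}$ for any $p<\infty$, and for a class of damping sets that have no Sobolev regularity at all. The proof combines outer functions along lines with the Kakeya maximal inequality.
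\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a bounded non-negative function on $\T^2=\R^2/\Z^2$. The energy $E_u(t)=\frac12\int_{\T^2}(|\nabla u|^2+|\partial_tu|^2)$ of a solution of
\begin{equation}\label{eq:wave}
\partial_t^2u-\Delta u+\gamma\,\partial_tu=0
\end{equation}
is non-increasing. The equation is \emph{uniformly stabilized} if $E_u(t)\le Ce^{-ct}E_u(0)$ for $t\ge0$, with $C,c>0$ independent of $u$.

For continuous $\gamma$, this happens exactly when every geodesic meets $\{\gamma>0\}$ \cite{RT,BLR}. For measurable $\gamma$, Burq and G\'erard \cite{BG} replaced geodesics by thin tubes. Let $\Gamma_{x,\nu,L,\delta}\subset\T^2$ be the $\delta$-neighborhood of $\{x+t\nu:0\le t\le L\}$. Their \emph{generalized geometric control condition} (GGCC) asks that, for some $L,c_0>0$,
\begin{equation}\label{eq:GGCC}
\liminf_{\delta\to0}\ \inf_{x\in\T^2,\ \nu\in S^1}\frac1{|\Gamma_{x,\nu,L,\delta}|}\int_{\Gamma_{x,\nu,L,\delta}}\gamma\ \ge c_0 .
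\end{equation}

\begin{conjecture}[Burq--G\'erard]\label{conj}
For $0\le\gamma\in L^\infty(\T^2)$, uniform stabilization is equivalent to the GGCC.
\end{conjecture}

Necessity was proved in \cite{BG}, as was sufficiency for finite positive combinations of indicators of polygons. Rouveyrol \cite{R} studied polyhedra in higher dimensions, and Shin \cite{S} treated measurable damping that depends on one coordinate.

Sufficiency follows from an uncertainty principle for annuli: a bound
\begin{equation}\label{eq:UP}
\|f\|_{L^2(\T^2)}^2\le C\int_{\T^2}|f|^2\gamma
\qquad\text{whenever }\operatorname{supp}\widehat f\subset\{R\le|\xi|\le R+1\},
\end{equation}
with $C$ independent of $R$. Green, Jaye and Mitkovski \cite{GJM} proved the Euclidean version for neighborhoods of controlling sets. This covers uniformly continuous damping, as in the theorem of Burq and Joly \cite{BJ}; see also \cite{GK}. The work closest to ours is that of Jaye and Sethi \cite{JS}. They proved \eqref{eq:UP} under the GGCC for $\gamma\in H^{1/2}\cap L^\infty$, and its analogue for annuli of width $R^{-\alpha}$, $0<\alpha\le\frac12$, for $\gamma\in H^{1/2-\alpha}\cap L^\infty$. Functions in $H^{1/2}$ cannot jump across a segment, so their hypothesis excludes the polygonal damping of \cite{BG}.

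We study annuli of unit width, the case that governs stabilization. Regard $\gamma$ as a periodic function on $\R^2$, and define its \emph{tube modulus} by
$$
\omega_\gamma(\ep):=\sup_{0<r\le1}\ \sup_{T}\ \sup_{|h|\le\ep r}\ \frac1{|T|}\int_T|\gamma(y+h)-\gamma(y)|\,dy,
$$
where $T$ runs over all $1\times r$ rectangles, in every position and direction. Our main result needs only logarithmic decay of this quantity.

\begin{theorem}\label{thm:main}
Let $0\le\gamma\in L^\infty(\T^2)$ satisfy the GGCC \eqref{eq:GGCC}. There is $A<\infty$, depending only on $L$ and $c_0/\|\gamma\|_\infty$, such that if
\begin{equation}\label{eq:log}
\omega_\gamma(\ep)=O\big((\log\tfrac1\ep)^{-A}\big)\qquad\text{as }\ep\to0,
\end{equation}
then \eqref{eq:UP} holds with a constant independent of $R$.
\end{theorem}

To compare hypotheses, suppose that $\gamma\in B^{1/p}_{p,\infty}(\T^2)$ for some $1\le p<\infty$, by which we mean that
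\begin{equation}\label{eq:besov}
\|\gamma(\cdot+h)-\gamma\|_{L^p(\T^2)}\le C|h|^{1/p}.
\end{equation}
A $1\times r$ rectangle covers each point of $\T^2$ at most four times, so H\"older's inequality gives $\omega_\gamma(\ep)=O(\ep^{1/p})$. Thus \eqref{eq:log} holds for every $A$. The case $p=2$ contains $H^{1/2}$. The case $p=1$ is the space $BV$, which contains the indicator of every set of finite perimeter.

In \cite[Appendix A]{JS}, exponential decay is deduced from \eqref{eq:UP} by the Gearhart--Pr\"uss theorem. That deduction applies to any bounded non-negative $\gamma$ for which \eqref{eq:UP} holds. With the necessity proved in \cite{BG}, we obtain the following.

\begin{corollary}[Exponential stabilization]\label{cor}
Conjecture \ref{conj} holds for every $\gamma$ that satisfies \eqref{eq:log} for all $A$. In particular, it holds for bounded damping in $BV(\T^2)$, and for bounded damping satisfying \eqref{eq:besov} for some $p<\infty$.
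\end{corollary}

This contains the stabilization theorems on $\T^2$ of both \cite{BG} and \cite{JS}. It also reaches well past \eqref{eq:besov}: in Section \ref{sec:example} we apply it to a nowhere dense set whose indicator lies in no $H^s$ with $s>0$. Our proof does not use periodicity, and Theorem \ref{thm:plane} gives the same inequality on $\R^2$. We do not settle Conjecture \ref{conj} for arbitrary bounded damping, nor for all of $H^s\cap L^\infty$ for any $s<\frac12$.

The proof has two parts. Cut the annulus into caps of length $\sqrt R$. In Section \ref{sec:arcs} we show, for any measurable $\gamma$ with geometric control, that an arc of $n$ caps is observed at a cost of a power of $\log n$, uniformly in $R$. By convexity, $f$ has one-sided spectrum along every line. We can therefore multiply each cap by an outer function that is small where $\gamma$ is small, without changing its inner product with $f$. For one cap this is a dual form of the proof of the Logvinenko--Sereda theorem by Jensen's inequality; see \cite{HJ}, and \cite{BZ} for another use of Hardy spaces in observability. The difficulty is that each cap needs its own outer function. We sum over the caps by dyadic chaining and a directional Carleson embedding, in the spirit of \cite{ADHPR}, which rests on C\'ordoba's maximal theorem \cite{C}.

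In Section \ref{sec:annuli} we bound the interaction between different arcs by the tube modulus, using the orthogonality of products of caps due to Fefferman \cite{F} and C\'ordoba. Under \eqref{eq:log} this interaction decays faster than the lower bound on each arc. One large value of $n$ then works for every $R$.

\section{A Logvinenko--Sereda Inequality for Short Arcs}\label{sec:arcs}

We write $z=(x,t)$ for points of $\R^2$ and use the characters $e^{2\pi i(x\xi+t\tau)}$. The spectrum of a function is the support of its Fourier transform, and $\jb s:=1+|s|$. Implicit constants in this section are absolute.

Let $\varphi\in C^2(\R)$ satisfy $1\le\varphi''\le2$. Denote by $\F$ the set of $u\in L^2(\R^2)$ whose spectrum is a bounded subset of $\{|\tau-\varphi(\xi)|\le3\}$. Fix $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\chi(\cdot-j)=1$, and put
$$
\widehat{u_j}(\xi,\tau):=\chi(\xi-j)\widehat u(\xi,\tau),\qquad v_j:=\varphi'(j),\qquad e_v:=(-v,1).
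$$
Then $u=\sum u_j$ and $\sum\|u_j\|_2^2\le\|u\|_2^2$. By convexity and Taylor's formula,
\begin{equation}\label{eq:onesided}
\tau-\varphi(j)-v_j(\xi-j)\in
\begin{cases}[-3,\infty)&\text{on the spectrum of }u,\\ [-3,4]&\text{on the spectrum of }u_j.\end{cases}
\end{equation}

\begin{theorem}[Short arc theorem]\label{thm:arc}
Let $\gamma:\R^2\to[0,1]$ be measurable, and let $c>0$. Suppose that for every $v\in\R$,
\begin{equation}\label{eq:poisson}
\frac1\pi\int_\R\frac{\gamma(z+se_v)}{1+s^2}\,ds\ge c\qquad\text{for a.e. }z .
\end{equation}
If $n\ge n_0(c)$ and the spectrum of $u\in\F$ lies over a $\xi$-interval of length $n$, then
$$\|u\|_2^2\le(\log n)^{25/c}\int_{\R^2}|u|^2\gamma .$$
\end{theorem}

The sum over caps will be controlled by the next lemma, which we prove in Section \ref{sec:carleson}.

\begin{lemma}\label{lem:carleson}
Let $n\ge2$, $n^{-5}\le k\le n$ and $\ell>0$. Let $(v_I)$ be a finite $k$-separated family in $[-2n,2n]$. For each $I$, let
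$$
\kappa_I(x,t)=\frac1{k\ell^2}\,\kappa^0_I\Big(\frac{x+v_It}{k\ell},\frac t\ell\Big),
$$
where $\kappa_I^0$ is supported in $[-10,10]^2$, $\|\kappa_I^0\|_{C^3}\le1$, and $\int\kappa_I^0(X,S)\,dX=0$ for all $S$. Let $u_I\in L^2(\R^2)$ be such that $|u_I|^2$ has spectrum in $\{|\tau-v_I\xi|\le2k|\xi|+8\}$. If $|\gamma|\le1$, then
$$
\Big\|\sum_I|\kappa_I*\gamma|\,|u_I|\Big\|_2^2\lesssim\jb\ell\,\log n\sum_I\|u_I\|_2^2 .
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
\textbf{Step 1: Reductions.}
Shears $(x,t)\mapsto(x+vt,t)$ preserve \eqref{eq:poisson}. After a shear and a modulation, and after enlarging $n$ by a factor at most $4$, we may assume that $n$ is a power of two, that $\varphi(0)=\varphi'(0)=0$, and that the spectrum lies over $[0,n-1]$. Only the indices $0\le j<n$ then occur, and $0\le v_j\le2n$.

Bernstein's inequality gives $\|\nabla|u|^2\|_1\lesssim n^2\|u\|_2^2$. Mollifying $\gamma$ at scale $n^{-3}$ therefore changes $\int|u|^2\gamma$ by $O(n^{-1})\|u\|_2^2$. So we may assume that $\gamma$ is smooth, that $|\nabla\gamma|\lesssim n^3$, and that \eqref{eq:poisson} holds everywhere. It is enough to prove the theorem in this setting with the exponent $24/c$.

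\medskip\noindent\textbf{Step 2: An outer function on each line.}
Fix $\lambda\ge1$ and a line $s\mapsto z+se_v$. Let $H$ be holomorphic in the upper half-plane, with real part equal to the Poisson extension of $s\mapsto\gamma(z+se_v)$. It extends continuously to $\R$, and both $G:=e^{-\lambda H}$ and $1/G$ belong to the Hardy space $H^\infty$. Fix $\vartheta$ with $\widehat\vartheta\in C_c^\infty(\R)$ and $\widehat\vartheta=1$ on $[-1,8]$. Then $G-\vartheta*G$ is bounded with spectrum in $[8,\infty)$. Hence the same is true of $1-(\vartheta*G)/G$.

Take $v=v_j$, and let $F$ be the restriction of $u\overline{u_j}$ to the line. By \eqref{eq:onesided}, $F$ is an integrable function with spectrum in $[-7,\infty)$. The product $(1-(\vartheta*G)/G)F$ has spectrum in $[1,\infty)$, so its integral vanishes. Shifting the contour in the convolution, we get
$$
\int F(s)\,ds=\int\vartheta(b-i)\int\frac{G(s-b+i)}{G(s)}\,F(s)\,ds\,db .
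$$
Here $b\mapsto\vartheta(b-i)$ is a Schwartz function. The quantity $H(0)-H(i-b)$ equals
$$
\Psi_v(z):=\gamma(z)+\mathrm{p.v.}\!\int K_b(s)\,\gamma(z-se_v)\,ds,\qquad
K_b(s):=\frac i\pi\Big(\frac1s-\frac1{s-b+i}\Big),
$$
where we suppress the dependence of $\Psi_v$ on $b$. Integrating over all lines parallel to $e_{v_j}$ and summing in $j$ gives
\begin{equation}\label{eq:identity}
\|u\|_2^2=\int\vartheta(b-i)\int_{\R^2}u\sum_je^{\lambda\Psi_{v_j}}\overline{u_j}\,dz\,db .
\end{equation}
By \eqref{eq:poisson}, $\operatorname{Re}H(i-b)\ge c$. Thus
\begin{equation}\label{eq:real}
\operatorname{Re}\Psi_v(z)\le\gamma(z)-c\qquad\text{for all }v,b,z .
\end{equation}
Also, $K_b(s)=\frac i\pi\frac{i-b}{s(s-b+i)}$ and $|s-b+i|\gtrsim\jb s/\jb b$, so
\begin{equation}\label{eq:K}
|K_b^{(m)}(s)|\lesssim\jb b^{m+2}|s|^{-m-1}\jb s^{-1},\qquad 0\le m\le3 .
\end{equation}

\medskip\noindent\textbf{Step 3: Chaining in the direction.}
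Fix $b$. For each dyadic $k\in[n^{-5},n]$, let $\mathcal I_k$ be the partition of $\{0,\dots,n-1\}$ into runs of $\max(k,1)$ consecutive integers. Fix a smooth probability density $\eta$ supported in $[-1,1]$. For $I\in\mathcal I_k$ set
$$
u_I:=\sum_{j\in I}u_j,\qquad v_I:=v_{\min I},\qquad \Psi_{I,k}:=\int\eta(w)\Psi_{v_I+kw}\,dw .
$$
The $v_I$ are $k$-separated, $\sum_I\|u_I\|_2^2\le\|u\|_2^2$, and the spectral hypothesis of Lemma \ref{lem:carleson} holds. Indeed, for $k\le1$ the last claim follows from \eqref{eq:onesided}. For $k>1$ it holds because $|\varphi'-v_I|\le2k$ on an interval over which the spectrum of $u_I$ lies.

For $k<n$ let $I'\in\mathcal I_{2k}$ contain $I$, and put $D_{I,k}:=\Psi_{I,k}-\Psi_{I',2k}$. All the averages $\Psi_{I,k}(z)$ lie in the half-plane \eqref{eq:real}. There the function $\zeta\mapsto e^{\lambda\zeta}$ and its derivative are bounded by $\lambda e^{\lambda(\gamma(z)-c)}$. Since $\mathcal I_n$ has one element, telescoping gives
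\begin{equation}\label{eq:chain}
\Big|\sum_je^{\lambda\Psi_{v_j}}\overline{u_j}\Big|\le\lambda e^{\lambda(\gamma-c)}S_b,
\end{equation}
where
$$
S_b:=|u|+\sum_{k<n}\sum_{I\in\mathcal I_k}|D_{I,k}|\,|u_I|+\sum_j|\Psi_{v_j}-\Psi_{\{j\},n^{-5}}|\,|u_j| .
$$
We claim that
\begin{equation}\label{eq:S}
\|S_b\|_2\lesssim\jb b^5(\log n)^3\|u\|_2 .
\end{equation}

If $|v-v'|\le n^{-5}$, then
$$|\gamma(z-se_v)-\gamma(z-se_{v'})|\lesssim\min(1,n^{-2}|s|)\le n^{-1}|s|^{1/2},$$
and \eqref{eq:K} gives $|\Psi_v-\Psi_{v'}|\lesssim\jb b^2/n$. There are only $n$ indices $j$, so the last sum in $S_b$ has norm $O(\jb b^2)\|u\|_2$.

Since $|v_I-v_{I'}|\le2k$, we have $D_{I,k}=\int\eta_I(w)\Psi_{v_I+kw}\,dw$ with
$$\eta_I(w):=\eta(w)-\tfrac12\,\eta\Big(\frac w2+\frac{v_I-v_{I'}}{2k}\Big).$$
This function is supported in $[-4,4]$, has integral zero, and has bounded $C^3$ norm. Hence
$$
D_{I,k}(z)=\int K_b(s)\int\eta_I(w)\,\gamma(z-se_{v_I+kw})\,dw\,ds,
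$$
and the inner integral is $O(\min(1,n^4|s|))$. Insert a smooth partition of unity $\sum_\ell\beta(s/\ell)=1$, with $\ell$ dyadic and $\beta$ supported in $\frac12\le|s|\le2$. By \eqref{eq:K}, the terms with $\ell<n^{-5}$ or $\ell>n$ add up to $O(\jb b^2/n)$. They contribute $O(\jb b^2\log n)\|u\|_2$ to \eqref{eq:S}. Each remaining term is a convolution $\kappa_I*\gamma$ as in Lemma \ref{lem:carleson}, with
$$
\kappa_I^0(X,S)=\ell K_b(\ell S)\,\beta(S)\,|S|^{-1}\eta_I(-X/S).
$$
This function has the required support and cancellation, and its $C^3$ norm is $O(\jb b^5\jb\ell^{-1})$ by \eqref{eq:K}. We apply the lemma to each of the $O(\log^2n)$ pairs $(k,\ell)$, and \eqref{eq:S} follows.

\medskip\noindent\textbf{Step 4: The choice of $\lambda$.}
Combine \eqref{eq:identity}, \eqref{eq:chain} and \eqref{eq:S} by the Cauchy--Schwarz inequality, and split the plane according to whether $\gamma\le c/2$. This gives
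\begin{align*}
\|u\|_2&\lesssim\lambda(\log n)^3\,\|e^{\lambda(\gamma-c)}u\|_2\\
&\le\lambda(\log n)^3\Big(e^{-c\lambda/2}\|u\|_2+e^\lambda\sqrt{2/c}\,\|u\sqrt\gamma\|_2\Big).
\end{align*}
Take $\lambda=\frac8c\log\log n$, so that $e^{-c\lambda/2}=(\log n)^{-4}$. For $n\ge n_0(c)$ the first term is absorbed, and $\|u\|_2\le(\log n)^{4+8/c}\|u\sqrt\gamma\|_2$. Since $c\le1$, squaring gives the exponent $24/c$.
\end{proof}

\section{Functions with Spectra in Annuli of Unit Width}\label{sec:annuli}

We deduce Theorem \ref{thm:main} from the following statement in the plane.

\begin{theorem}\label{thm:plane}
Let $\gamma:\R^2\to[0,1]$ have mean at least $c_1>0$ on every rectangle with a side of length at least $L$. Put
$$c:=\frac{c_1L}{\pi(1+L^2)},\qquad A:=5+\frac{50}c,$$
and assume \eqref{eq:log}. Then there is $C$, independent of $R$, such that $\|f\|_2^2\le C\int|f|^2\gamma$ for all $f\in L^2(\R^2)$ with spectrum in $\{\zeta:||\zeta|-R|\le2\}$.
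\end{theorem}

We first estimate the interaction between caps, in the notation of Section \ref{sec:arcs}. For $u\in\F$ and bounded $g$, let $N(g)^2$ be the supremum of the means of $|g|^2$ over all translates of the tubes $\{|x+v_jt|\le1,\ |t|\le1\}$ with $u_j\ne0$.

\begin{lemma}\label{lem:band}
If $u\in\F$ and $m\ge8$ is a power of two, then
$$
\Big|\int g\sum_{|i-j|<m}u_i\overline{u_j}\Big|\lesssim N(g)\,\log m\,\|u\|_2^2 .
$$
\end{lemma}

\begin{proof}
Put $\mu_j:=|u_j|^2*(1+|x+v_jt|+|t|)^{-3}$. By \eqref{eq:onesided}, $u_j$ is reproduced by convolution with a modulated Schwartz function of $(x+v_jt,t)$. Hence $|u_j|^2\lesssim\mu_j$. We also have
\begin{equation}\label{eq:mu}
\int\mu_j\lesssim\|u_j\|_2^2,\qquad\int|g|^2\mu_j\lesssim N(g)^2\|u_j\|_2^2 .
\end{equation}
This handles the pairs with $|i-j|<8$.

By symmetry, consider only $i>j$. For dyadic $d\in[8,m)$ and $l\in\Z$, put
$$
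B:=\sum_{ld\le j<(l+1)d}\ \sum_{d\le i-j<2d}u_i\overline{u_j},\qquad M:=\sum_{ld\le j<(l+3)d}\mu_j,\qquad v:=v_{ld}.
$$
We may assume $M>0$. We claim that
\begin{equation}\label{eq:local}
\int\frac{|B|^2}M\lesssim\int M .
\end{equation}
Fix an even Schwartz function $\psi_0$ with $\|\psi_0\|_2=1$ and spectrum in $[-1,1]^2$, and set $\psi(x,t):=d^{1/2}\psi_0(x+vt,dt)$. The indices in $M$ satisfy $|v_j-v|\le6d$, so
$$M(z+(x,t))\lesssim(1+|x+vt|+d|t|)^3M(z).$$
It follows that $M^{-1}\approx M^{-1}*|\psi|^2$. For any $z$, the spectrum of $\psi(\cdot-z)u_i\overline{u_j}$ lies in
$$
\{(\xi,\tau):\ |\xi-(i-j)|\le3,\quad|\tau-\varphi(j+\xi)+\varphi(j)|\le Cd\}.
$$
On this set $\xi\ge d/2$, and $a\mapsto\varphi(a+\xi)-\varphi(a)$ has derivative at least $\xi$. So $(\xi,\tau)$ determines both $i-j$ and $j$ up to $O(1)$, and the sets have bounded overlap. Apply Plancherel's theorem to $\psi(\cdot-z)B$ and integrate against $M(z)^{-1}dz$. We obtain
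$$\int\frac{|B|^2}M\lesssim\sum_{i,j}\int\frac{\mu_i\mu_j}M\le\int M,$$
where the sum is over the pairs in $B$. This is \eqref{eq:local}.

The Cauchy--Schwarz inequality, \eqref{eq:local} and \eqref{eq:mu} now give
$$
\int|g||B|\le\Big(\int|g|^2M\Big)^{1/2}\Big(\int\frac{|B|^2}M\Big)^{1/2}\lesssim N(g)\sum_{ld\le j<(l+3)d}\|u_j\|_2^2 .
$$
It remains to sum over $l$ and over the $O(\log m)$ values of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Implicit constants may now depend on $\gamma$, but not on $R$ or $f$. The set $\{\gamma\ge c_1/2\}$ fills a proportion at least $c_1/2$ of every square of side $L$. The Logvinenko--Sereda theorem \cite{HJ} states that such a set observes all $L^2$ functions with spectrum in a fixed ball. We may therefore assume that $R$ is large.

\medskip\noindent\textbf{Step 1: Coordinates for one sector.}
Suppose that the spectrum of $f$ lies in a sector of half-angle $1/10$. After a rotation, its axis points in the direction $(0,-1)$. Pass to the variables $(x,t)=(\sqrt R\,y_1,y_2)$ and multiply by $e^{2\pi iRt}$. Then $f$ becomes a function $u\in\F$, with
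$$\varphi(\xi)=R-\sqrt{R^2-R\xi^2}\qquad\text{for }|\xi|\le\sqrt R/2 .$$
In this range $\varphi''=(1-\xi^2/R)^{-3/2}\in[1,2]$, and we extend $\varphi$ to $\R$ with the same bounds. We continue to write $\gamma$ for the weight in the new variables.

Every mollification of the original weight has mean at least $c_1$ on all segments of length at least $L$. In the original variables, the segment $\{z+se_v:0\le s\le L\}$ has length at least $L$. Letting the mollification parameter tend to zero, we obtain \eqref{eq:poisson}.

If $u_j\ne0$, then $|v_j|\le\sqrt R$. Each tube in the definition of $N$ is therefore covered, in the original variables, by $O(1)$ rectangles of size $1\times R^{-1/2}$. Since $0\le\gamma\le1$, it follows that
\begin{equation}\label{eq:shift}
N(\gamma^h-\gamma)\lesssim\omega_\gamma(\ep)^{1/2}\qquad\text{if }|h|\le\ep R^{-1/2},
\end{equation}
where $\gamma^h$ denotes the translate by $h$ in the original variables.

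\medskip\noindent\textbf{Step 2: From a sector to short arcs.}
Fix an even, real $\chi_0\in C_c^\infty(-1,1)$ with $\|\chi_0\|_2=1$, and put $\rho_m(x):=m|\widehat{\chi_0}(mx)|^2$. This is an even probability density with spectrum in $[-2m,2m]$. Convolutions with $\rho_m$ are taken in $x$ alone. Let $n$ be a large power of two, and define $u^a\in\F$, for $a\in\R$, by
$$\widehat{u^a}(\xi,\tau)=n^{-1/2}\chi_0\Big(\frac{\xi-a}n\Big)\widehat u(\xi,\tau).$$
Plancherel's theorem in $a$ shows that $\int|u^a|^2\,da=|u|^2*\rho_n$. Applying Theorem \ref{thm:arc} to each $u^a$, we get
\begin{equation}\label{eq:diag}
\int(\gamma*\rho_n)|u|^2=\int\!\!\int|u^a|^2\gamma\,dz\,da\ge(\log2n)^{-25/c}\|u\|_2^2 .
\end{equation}

The density $\rho_m$ has mass $O(1/m)$ outside $|x|\le m^{-1/2}$. Minkowski's inequality, \eqref{eq:shift} and \eqref{eq:log} give $N(\gamma-\gamma*\rho_m)\lesssim(\log m)^{-A/2}$. The same bound holds for $g_m:=\gamma*\rho_{2m}-\gamma*\rho_m$. Moreover $\int g_mu_i\overline{u_j}=0$ when $|i-j|\ge8m$. Summing Lemma \ref{lem:band} over $m=n,2n,4n,\dots$ yields
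\begin{equation}\label{eq:offdiag}
\Big|\int(\gamma-\gamma*\rho_n)|u|^2\Big|\lesssim\sum_m(\log m)^{1-A/2}\|u\|_2^2\lesssim(\log n)^{2-A/2}\|u\|_2^2 .
\end{equation}
Since $2-A/2=-\frac12-\frac{25}c$, we can fix $n$, independently of $R$, so that \eqref{eq:offdiag} is at most half the lower bound in \eqref{eq:diag}. Hence there is $c_2>0$ such that
\begin{equation}\label{eq:sector}
\int|f|^2\gamma\ge c_2\|f\|_2^2
\end{equation}
whenever the spectrum of $f$ lies in one sector of the annulus.

\medskip\noindent\textbf{Step 3: The whole annulus.}
We return to the original variables. Let $\widetilde\gamma$ be a mollification of $\gamma$ at scale $R^{-3/4}$. Apply Lemma \ref{lem:band} with $g=|\gamma-\widetilde\gamma|$ and with $m\approx\sqrt R$ large enough to include all pairs. By \eqref{eq:shift} with $\ep=R^{-1/4}$,
\begin{equation}\label{eq:smooth}
\int|\gamma-\widetilde\gamma|\,|f|^2\lesssim(\log R)^{1-A/2}\|f\|_2^2
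\end{equation}
for $f$ with spectrum in one sector. The annulus is a union of $O(1)$ sectors, so \eqref{eq:smooth} holds for every $f$ in the theorem.

Choose finitely many real $\phi_l\in C_c^\infty(\R^2)$, each supported in a sector of half-angle $1/10$, with $\sum\phi_l^2=1$ near the unit circle. Let $\Pi_l$ be the Fourier multiplier $\phi_l(\zeta/R)$. The first absolute moment of its kernel is $O(1/R)$. Its commutator with multiplication by $\widetilde\gamma$ therefore has norm $O(R^{-1}\|\nabla\widetilde\gamma\|_\infty)=O(R^{-1/4})$ on $L^2$. Since $\sum\Pi_l^2f=f$,
$$
\int|f|^2\widetilde\gamma=\sum_l\int|\Pi_lf|^2\widetilde\gamma+O(R^{-1/4})\|f\|_2^2 .
$$
Use \eqref{eq:smooth} on both sides, and then \eqref{eq:sector}. We conclude that $\int|f|^2\gamma\ge(c_2-o(1))\|f\|_2^2$ as $R\to\infty$, uniformly in $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize so that $\|\gamma\|_\infty=1$. The set $\Gamma_{x,\nu,L,\delta}$ is the image in $\T^2$ of an $L\times2\delta$ rectangle together with two half-discs of total area $\pi\delta^2$. For small $\delta$ its measure is at least $\delta\min(2L,1)$. By \eqref{eq:GGCC}, there is $c_1=c_1(L,c_0)>0$ such that $\gamma$ has mean at least $2c_1$ on every sufficiently thin rectangle of length $L$. Any rectangle with a side of length at least $L$ contains disjoint rectangles of this kind that fill half of it. Thus Theorem \ref{thm:plane} applies, with $A$ depending only on $L$ and $c_0$.

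Take a Schwartz function $\psi$ with $\|\psi\|_2=1$ and spectrum in the disc of radius $1/4$. By Poisson summation, $\sum_{p\in\Z^2}|\psi(\cdot+p)|^2=1$. For $f$ as in \eqref{eq:UP}, the conclusion of Theorem \ref{thm:plane} for $\psi f$ is exactly \eqref{eq:UP}.
\end{proof}

\begin{remark}
Corollary \ref{cor} extends to uniform limits of functions satisfying \eqref{eq:log} for all $A$, and so it includes every continuous damping. Indeed, if $\|\gamma-\gamma_1\|_\infty\le\theta<c_0/2$, then $(\gamma_1-\theta)_+$ lies below $\gamma$, satisfies the GGCC, and has tube modulus at most $\omega_{\gamma_1}$.
\end{remark}

\section{A Carleson Embedding for Parallelograms}\label{sec:carleson}

We use C\'ordoba's theorem \cite{C} in the following form. For fixed $a>0$ and $K\ge2$, the maximal operator over all $a\times Ka$ rectangles in the plane has norm $O((\log K)^{1/2})$ on $L^2(\R^2)$.

\begin{proof}[Proof of Lemma \ref{lem:carleson}]
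For each $I$, tile the plane by translates $P$ of
$$\{|x+v_It|\le k\ell,\ |t|\le\ell\}.$$
Each tile carries its index $I$, and $aP$ denotes a concentric dilate. Also tile the plane by cells $Q$, which are translates of $[0,k\ell)\times[0,k\ell/n)$. A cell that meets $P$ lies in $4P$. Put
$$
g_P:=\sup_P|\kappa_I*\gamma|,\qquad u_P^2:=\max_{Q\cap P\ne\varnothing}\frac1{|Q|}\int_Q|u_I|^2 .
$$
For fixed $I$ we use the coordinates $X=(x+v_It)/(k\ell)$ and $S=t/\ell$, in which the tiles are squares of side $2$.

\medskip\noindent\textbf{Step 1: The mass of $u_I$ along a tile.}
Fix a Schwartz function $\phi\ge0$ on $\R$, with spectrum in $[-1,1]$, such that $\phi\ge1$ on $[-1,1]$. Let $h$ be the convolution of $|u_I|^2$ with $\phi$ in the variable $X$. Then $u_P^2\le\sup_{4P}h$. In the coordinates $(X,S)$, the spectrum of $h$ lies in $[-1,1]\times[-8\jb\ell,8\jb\ell]$. So $h$ is reproduced by a kernel bounded by $C\jb\ell(1+|X|+|S|)^{-3}$. Summing over the tiles, and then over $I$, gives
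\begin{equation}\label{eq:mass}
\sum_Pu_P^2|P|\lesssim\jb\ell\sum_I\|u_I\|_2^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: A packing condition.}
We show that for every family $\mathcal P$ of tiles,
\begin{equation}\label{eq:packing}
\sum_{P\in\mathcal P}g_P^2|P|\lesssim|U|,\qquad U:=\bigcup_{P\in\mathcal P}11P .
\end{equation}
For a multi-index $|\alpha|\le2$, let $\kappa_I^\alpha$ be defined like $\kappa_I$, with $\partial^\alpha\kappa_I^0$ in place of $\kappa_I^0$. On $P$, the function $\kappa_I^\alpha*\gamma$ depends only on the values of $\gamma$ in $11P$. The Sobolev inequality on a square therefore gives, for $P\in\mathcal P$,
\begin{equation}\label{eq:sobolev}
g_P^2|P|\lesssim\sum_{|\alpha|\le2}\int_P|\kappa_I^\alpha*(\gamma\mathbf 1_U)|^2 .
\end{equation}
Both $\partial^\alpha\kappa_I^0$ and its derivative in $S$ are bounded, are supported in $[-10,10]^2$, and have integral zero in $X$. Hence
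$$
|\widehat{\kappa_I^\alpha}(\xi,\tau)|\lesssim\frac{\min(1,k\ell|\xi|)}{1+\ell|\tau-v_I\xi|}.
$$
For $\xi\neq0$ the numbers $\ell v_I\xi$ are $k\ell|\xi|$-separated, so
$$
\sum_I|\widehat{\kappa_I^\alpha}(\xi,\tau)|^2\lesssim\min(1,k\ell|\xi|)^2\Big(1+\frac1{k\ell|\xi|}\Big)\lesssim1 .
$$
Tiles with the same index have disjoint interiors. Summing \eqref{eq:sobolev} and applying Plancherel's theorem proves \eqref{eq:packing}.

\medskip\noindent\textbf{Step 3: Duality.}
Let $\|f\|_2=1$. Define $\widetilde f:=(|Q|^{-1}\int_Q|f|^2)^{1/2}$ on each cell $Q$, so that $\|\widetilde f\|_2=1$. Let $f_P$ be the mean of $\widetilde f$ over $11P$. The Cauchy--Schwarz inequality on each cell gives $\int_P|f||u_I|\lesssim u_Pf_P|P|$. Consequently,
\begin{equation}\label{eq:dual}
\int|f|\sum_I|\kappa_I*\gamma|\,|u_I|\lesssim\Big(\sum_Pu_P^2|P|\Big)^{1/2}\Big(\sum_Pg_P^2f_P^2|P|\Big)^{1/2}.
\end{equation}
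Put $f^*:=\sup_Pf_P\mathbf 1_{11P}$. Applying \eqref{eq:packing} to the families $\{P:f_P>s\}$, we find
$$
\sum_Pg_P^2f_P^2|P|=\int_0^\infty2s\sum_{f_P>s}g_P^2|P|\,ds\lesssim\int_0^\infty2s\,|\{f^*>s\}|\,ds=\|f^*\|_2^2 .
$$
Dilate the axes so that the cells become unit squares. Each $11P$ is then contained in a $C\times Cn/k$ rectangle of comparable area, and $1\le n/k\le n^6$. C\'ordoba's theorem gives $\|f^*\|_2^2\lesssim\log n$. Together with \eqref{eq:mass} and \eqref{eq:dual}, this proves the lemma.
\end{proof}

\section{A Damping Set with No Sobolev Regularity}\label{sec:example}

As in \cite[Section 5]{JS}, we remove a periodic array of holes at each of a sequence of scales. Here the holes have sharp edges, and their density decays more slowly than any power of the scale.

\begin{proposition}
There is a closed nowhere dense set $E\subset\T^2$ such that $\mathbf 1_E$ satisfies the GGCC and satisfies \eqref{eq:log} for every $A$, while $\mathbf 1_E\notin H^s(\T^2)$ for every $s>0$. In particular, $\mathbf 1_E$ uniformly stabilizes \eqref{eq:wave}.
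\end{proposition}

\begin{proof}
Let $F_j$ be the set of $y\in\R$ for which the fractional part of $2^{j^2}y$ lies in $(0,2^{-j})$. For a large $j_0$, define
$$Z_j:=F_j\times F_j,\qquad E:=\T^2\setminus\bigcup_{j\ge j_0}Z_j .$$
The union is open and dense. A unit segment projects onto an interval of length at least $2^{-1/2}$ on one of the axes, so it meets $Z_j$ in length $O(2^{-j})$. If $j_0$ is large, $E$ contains at least half of every unit segment. This gives the GGCC.

Let $T$ be a $1\times r$ rectangle and $|h|\le\ep r$, with $\ep\le1$. The bound on segments shows that $|\mathbf 1_{Z_j}(\cdot+h)-\mathbf 1_{Z_j}|$ has mean $O(2^{-j})$ on $T$. On the other hand, $Z_j$ consists of squares of side $2^{-j^2-j}$, and $O(4^{j^2})$ of them meet $T\cup(T+h)$. Each differs from its translate by a set of area $O(|h|2^{-j^2-j})$. So the same mean is also $O(\ep2^{j^2-j})$. Splitting the sum over $j$ at $2^{j^2}=\ep^{-1/2}$, we get
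$$
\omega_{\mathbf 1_E}(\ep)\lesssim\sum_j2^{-j}\min(1,\ep2^{j^2})\lesssim\sqrt\ep+2^{-\sqrt{\frac12\log_2(1/\ep)}} .
$$
This implies \eqref{eq:log} for every $A$.

Up to a null set, $y\in Z_j$ exactly when the binary digits of both coordinates vanish in places $j^2+1,\dots,j^2+j$. These blocks of digits are disjoint, so the sets $Z_j$ are independent. The points that lie in $Z_j$ and in no other $Z_i$, $i\ge j_0$, therefore have measure at least $4^{-j}/2$. Adding $h_j:=(2^{-j^2-j},0)$ to such a point changes one digit and moves it into $E$. Hence
$$\|\mathbf 1_E(\cdot+h_j)-\mathbf 1_E\|_{L^2(\T^2)}^2\ge4^{-j}/2,$$
which is not $O(|h_j|^{s})$ for any $s>0$.
\end{proof}

\end{document}
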